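\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of the Blackburn--Etzion theorem on permutations that separate close elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation of $\Z_n$ is \emph{$(s,k)$-clash-free} if any two distinct elements at circular distance less than $s$ have images at circular distance at least $k$. Given $n$ and $k$, let $\sigma(n,k)$ denote the greatest $s$ for which such a permutation exists. Blackburn and Etzion determined $\sigma(n,k)$ by analysing the geometry of rectangle packings in a torus, building on results of Mammoliti and Simpson and of Blackburn.

We give a short proof of their theorem that assumes none of these results. The geometric analysis is replaced by one observation: in the critical case, the images of $s$ consecutive positions keep their cyclic order as the positions slide along.
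\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $n$, $s$ and $k$ be positive integers. We picture $\Z_n$ as a circle, and write $||x,y||_n$ for the length of the shorter arc from $x$ to $y$. A permutation $\pi$ of $\Z_n$ is \emph{$(s,k)$-clash-free} if
\[
0<||x,y||_n<s\quad\text{implies}\quad ||\pi(x),\pi(y)||_n\geq k.
\]
In geometric terms, the $s\times k$ rectangles with lower left corners $(x,\pi(x))$ are disjoint in the torus $\Z_n^2$. The property is preserved when $s$ is decreased, and $\pi$ is $(s,k)$-clash-free exactly when $\pi^{-1}$ is $(k,s)$-clash-free~\cite[Theorem~2.1]{MS}. Both facts are immediate from the definition.

For $1\leq k<n$, let $\sigma(n,k)$ be the greatest $s<n$ for which $\Z_n$ has an $(s,k)$-clash-free permutation. (The restriction $s<n$ matters only when $k=1$, where every permutation is clash-free for every $s$.) Mammoliti and Simpson~\cite{MS} introduced this function. They proved the upper bound $\lfloor(n-1)/k\rfloor$, showed that it is attained under various divisibility and coprimality conditions, and conjectured that it is never off by more than one. Blackburn~\cite{B} proved the conjecture. Blackburn and Etzion~\cite[Theorem~1]{BE} then decided between the two remaining values:

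\begin{theorem}
\label{thm:main}
Suppose that $1\leq k<n$. Let $s$ and $r$ be the integers with $n=sk+r$ and $1\leq r\leq k$, so that $s=\lfloor(n-1)/k\rfloor$. Put $d_s=\gcd(n,s)$ and $d_k=\gcd(n,k)$. Then:
\begin{itemize}
\item[(i)] $\sigma(n,k)=s$ when $r\geq s$ or $r=k$;
\item[(ii)] $\sigma(n,k)=s$ when $r<\min\{s,k\}$ and $d_sd_k\mid n$;
\item[(iii)] $\sigma(n,k)=s-1$ when $r<\min\{s,k\}$ and $d_sd_k\nmid n$.
\end{itemize}
\end{theorem}

The proof in~\cite{BE} relies on~\cite{MS} and~\cite{B} for the general bounds and for~(i). For~(iii), it arranges the rectangles into `warp' and `weft' threads, shows that they all have the same orientation, determines the shape of the gaps between them, and applies a connectivity argument on the torus to find a $d_s$-cycle on the warp threads.

This paper proves the whole of Theorem~\ref{thm:main} from first principles. The main new step obtains the $d_s$-cycle directly, as a quotient of the cyclic order of $s$ points on a circle. Orientations, gaps and topology are then unnecessary. The permutations that attain the bounds are those of~\cite{B} and~\cite{BE}, described so that they are quick to check. In particular, a pigeonhole argument replaces the congruence calculations in the construction of~\cite{BE}.

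Section~\ref{sec:structure} contains the two non-existence results, Lemma~\ref{lem:upper} and Theorem~\ref{thm:necessary}. Section~\ref{sec:construction} contains the two constructions, Theorems~\ref{thm:slack} and~\ref{thm:tight}. They combine to prove Theorem~\ref{thm:main} as follows.

We have $\sigma(n,k)\leq s$: this holds by definition when $k=1$, and by Lemma~\ref{lem:upper} applied to $s+1$ when $k\geq2$. In case~(i) we have $n\geq s(k+1)$ or $n=k(s+1)$, so Theorem~\ref{thm:slack} gives $\sigma(n,k)=s$. In case~(ii), Theorem~\ref{thm:tight} does the same. In case~(iii), Theorem~\ref{thm:necessary} gives $\sigma(n,k)<s$. Here $s\geq 2$ and $n\geq ks$, so Theorem~\ref{thm:slack} applied to $s-1$ gives $\sigma(n,k)=s-1$.

\section{The cyclic order in an extremal permutation}
\label{sec:structure}

If $m\geq2$ points of $\Z_n$ are pairwise at distance at least $k$, they cut the circle into $m$ arcs of length at least $k$. So
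\begin{equation}
\label{eqn:pigeon}
mk\leq n,
\end{equation}
with equality only when every arc has length $k$. Our first use of this is the upper bound of Mammoliti and Simpson~\cite[Lemma~2.3]{MS}.

\begin{lemma}
\label{lem:upper}
Let $2\leq s\leq n$ and $k\geq2$. If $\Z_n$ has an $(s,k)$-clash-free permutation $\pi$, then $sk<n$.
\end{lemma}
\begin{proof}
Applying~\eqref{eqn:pigeon} to $\pi(x),\ldots,\pi(x+s-1)$ gives $sk\leq n$. Equality would force $\pi(x+1)\equiv\pi(x)\pmod k$ for every $x$, and $\pi$ would not be surjective.
\end{proof}

The next lemma is an arithmetic form of~\cite[Lemma~3]{BE}.

\begin{lemma}
\label{lem:near}
Let $sk<n<(s+1)k$. If $\pi$ is an $(s,k)$-clash-free permutation of $\Z_n$, then $||\pi(x),\pi(x+s)||_n<k$ for all $x$.
\end{lemma}
\begin{proof}
Otherwise the $s+1$ points $\pi(x),\ldots,\pi(x+s)$ are pairwise at distance at least $k$, contrary to~\eqref{eqn:pigeon}.
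\end{proof}

\begin{theorem}
\label{thm:necessary}
Let $n=sk+r$ with $1\leq r<\min\{s,k\}$, and put $d_s=\gcd(n,s)$ and $d_k=\gcd(n,k)$. If $\Z_n$ has an $(s,k)$-clash-free permutation $\pi$, then $d_sd_k\mid n$.
\end{theorem}
\begin{proof}
Regard $\pi$ as a function from $\Z$ to $\Z_n$ with period $n$. A \emph{window} is a set $W$ of $s$ consecutive integers. For each $x\in W$, mark the point $\pi(x)$ on the circle and give it the label $x\bmod s$. The marked points are pairwise at distance at least $k$, and each label in $\Z_s$ is used once. Reading the labels around the circle in the increasing direction gives an $s$-cycle $\tau$ on $\Z_s$.

\emph{The cycle $\tau$ is the same for every window.} When $\{x,\ldots,x+s-1\}$ slides to $\{x+1,\ldots,x+s\}$, the only change is that the point labelled $x\bmod s$ moves from $\pi(x)$ to $\pi(x+s)$. By Lemma~\ref{lem:near}, it can do so along an arc of length less than $k$. The other marked points are at distance at least $k$ from $\pi(x)$, so it passes none of them.

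\emph{The cycle $\tau$ induces a $d_s$-cycle $\bar\tau$ on $\Z_{d_s}$.} The windows $W$ and $W+n$ mark the same points, with labels that differ by $n$. Hence $\tau(t+n)=\tau(t)+n$ for all $t\in\Z_s$. In $\Z_s$ the multiples of $n$ are the multiples of $d_s$, so $\tau$ induces a map $\bar\tau$ on the residues modulo $d_s$. Iterating $\tau$ takes any label to any other, so $\bar\tau$ is a single cycle of length $d_s$.

\emph{If $\pi(x')=\pi(x)+k$, then $\bar\tau$ takes $x\bmod d_s$ to $x'\bmod d_s$.} Since $r<s$, Lemma~\ref{lem:near} applies to the $(k,s)$-clash-free permutation $\pi^{-1}$, and gives $||x,x'||_n<s$. After changing $x'$ by a multiple of $n$, which does not affect $x'\bmod d_s$, we may assume that $x$ and $x'$ lie in a common window. The next marked point after $\pi(x)$ is then $\pi(x)+k=\pi(x')$, as none can be closer. So $\tau$ takes $x\bmod s$ to $x'\bmod s$, and the claim follows.

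We finish as in~\cite[Theorem~7]{BE}. Adding $k$ a total of $n/d_k$ times returns an element of $\Z_n$ to itself, so $\bar\tau^{\,n/d_k}$ has a fixed point. As $\bar\tau$ is a $d_s$-cycle, $d_s$ divides $n/d_k$.
\end{proof}

\section{Two explicit constructions}
\label{sec:construction}

The first permutation, and the estimate showing that it is clash-free, are due to Blackburn~\cite[Section~2]{B}, who defines it by a tour of a matrix. We give it by a formula, up to a translation. The argument allows equality in the hypothesis, so the cases $k\mid n$ and $s\mid n$ of~\cite{MS} need no separate treatment.

\begin{theorem}
\label{thm:slack}
If $n\geq s(k+1)$ or $n\geq k(s+1)$, then $\Z_n$ has an $(s,k)$-clash-free permutation.
\end{theorem}
\begin{proof}
By taking inverses, it is enough to treat $n\geq s(k+1)$. The case $s=1$ is trivial, so let $s\geq2$. Put $c=\gcd(n,k+1)$ and $\ell=n/c$, and note that $\ell\geq s$. Let $g:\Z\rightarrow\Z$ have period $n$, with values $g(0),\ldots,g(n-1)$ given by
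\[
\underbrace{0,\ldots,0}_{\ell-1},\ \underbrace{1,\ldots,1}_{\ell-1},\ \ldots,\ \underbrace{c-1,\ldots,c-1}_{\ell-1},\ c-1,\ c-2,\ \ldots,\ 0.
\]
Define $\pi(x)=(k+1)x+g(x)\bmod n$.

For $0\leq j<c$, the value $j$ occurs at the $\ell-1$ consecutive positions starting at $j(\ell-1)$, and at the position $n-1-j\equiv j(\ell-1)-1\pmod\ell$. These positions form a complete set of residues modulo $\ell$. As $k+1$ has additive order $\ell$ in $\Z_n$, they are mapped by $\pi$ onto the coset $j+c\Z_n$. So $\pi$ is a permutation.

Each step changes $g$ by at most $1$, and the steps at which $g$ increases are at least $\ell-1\geq s-1$ apart. So for $0<z<s$ we have $-z\leq g(x+z)-g(x)\leq1$. Hence $\pi(x+z)-\pi(x)$ is represented by an integer $\delta$ with
\[
k\leq kz\leq\delta\leq(k+1)z+1\leq s(k+1)-k\leq n-k.
\]
Thus $||\pi(x),\pi(x+z)||_n\geq k$.
\end{proof}

The second construction uses the planar packing of Blackburn and Etzion~\cite[Sections~3 and~4]{BE}. Where they write down a permutation and prove that it is injective, we let~\eqref{eqn:pigeon} show that the packing comes from a permutation.

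\begin{theorem}
\label{thm:tight}
Let $n=sk+r$ with $1\leq r<k$, and put $d_s=\gcd(n,s)$ and $d_k=\gcd(n,k)$. If $d_sd_k\mid n$, then $\Z_n$ has an $(s,k)$-clash-free permutation.
\end{theorem}
\begin{proof}
Note that $d_sd_k$ divides $r=n-sk$. Define increasing functions $\alpha,\beta:\Z\rightarrow\Z$ by
\begin{align*}
\alpha(j)&=j\quad\text{for }0\leq j<d_s, & \alpha(j+d_s)&=\alpha(j)+r\quad\text{for all }j,\\
\beta(i)&=i\quad\text{for }0\leq i<d_k, & \beta(i+d_k)&=\beta(i)+d_sd_k\quad\text{for all }i,
\end{align*}
and consider the points
\[
P(i,j)=\big(is+\alpha(j),\ jk-\beta(i)\big),\qquad i,j\in\Z.
\]
Any two distinct index pairs can be named $(i,j)$ and $(i',j')$ so that either $i'>i$ and $j'\geq j$, or $j'>j$ and $i'\leq i$. In the former case the first coordinates of the two points differ by at least $s$. In the latter case their second coordinates differ by at least $k$.

The set of points is invariant under translation by $(n,0)$ and $(0,n)$, because
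\[
P(i+k,\,j+d_s)=P(i,j)+(n,0),\qquad P(i-r/d_s,\,j+s)=P(i,j)+(0,n).
\]
(Here we use $d_k\mid k$, $d_k\mid r/d_s$ and $d_s\mid s$.) So its image $D$ in $\Z_n^2$ inherits the separation property: distinct points of $D$ whose first coordinates are at distance less than $s$ have second coordinates at distance at least $k$.

Every column of $\Z_n^2$ meets $D$, since the first coordinates $is+j$ with $i\in\Z$ and $0\leq j<d_s$ cover $\Z_n$. So does every row, since the second coordinates $jk-i$ with $j\in\Z$ and $0\leq i<d_k$ cover $\Z_n$. If some column contained two points of $D$, then $s$ consecutive columns would contain at least $s+1$ points. Their second coordinates would be pairwise at distance at least $k$, contradicting~\eqref{eqn:pigeon} as $n<(s+1)k$.

Therefore $D$ is the graph of a surjection $\Z_n\rightarrow\Z_n$. This is a permutation, and the separation property says that it is $(s,k)$-clash-free.
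\end{proof}

\end{document}
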